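# Semiclassical Weyl laws in noncommutative geometry: the exact hypothesis and optimal remainders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the spectral asymptotics and semiclassical Weyl law of McDonald–Sukochev–Zanin hold for a spectral triple if and only if its heat traces have a leading term. We then prove a remainder estimate and show that its exponent is optimal. On noncommutative tori we obtain the Hörmander-type remainder $O(h^{1-d})$ for merely Lipschitz coefficients. This lowers the known regularity requirement even in the commutative case.

## 1. Introduction

Let $(\mathcal A,\mathcal H,D)$ be a unital spectral triple, and put $E_\lambda=1_{[0,\lambda]}(|D|)$. We always assume $p$-summability, that is, $\operatorname{Tr}E_\lambda\le C(1+\lambda)^p$, where $p>0$. Write $\overline{\mathcal A}$ for the norm closure of $\mathcal A$, and $\mathcal A_{++}$ for the elements of $\mathcal A$ that are positive invertible operators. Let $N(T)$ be the number of negative eigenvalues of $T$.

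Fix $q>0$ and put $\langle D\rangle=(1+D^2)^{1/2}$. For $a=a^*$, let $\lambda_1(a)\ge\lambda_2(a)\ge\cdots$ be the singular values of the positive part of $\langle D\rangle^{-q/2}a\langle D\rangle^{-q/2}$.

### Previous results

McDonald, Sukochev and Zanin [MSZ] proved that $\lim j\lambda_j(a)$ exists for $q=p$, and deduced a semiclassical Weyl law for $h^2D^2+V$. They assumed $p>2$, boundedness of $[|D|,a]$, and a Wiener–Ikehara condition on $\operatorname{Tr}(a^z\langle D\rangle^{-z})$.

The strongest general results I know are due to Ponge [P1, P2]. He treats all $p,q>0$, without extra regularity, under his Condition (W): there is a nonzero positive functional $\tau$ with
$$N(aD^2a-\lambda^2)\sim\tau(a^{-p})\lambda^p\qquad(a\in\mathcal A_{++}).$$
He derives (W) from a zeta function condition, or from heat asymptotics with a power-saving remainder. Either must hold on a holomorphically closed Fréchet algebra containing $\mathcal A$. He also treats unbounded potentials, in particular on noncommutative tori.

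These results give the leading term only, as does the Weyl law of Fathizadeh and Khalkhali [FK] for conformally deformed noncommutative two-tori.

In the commutative case, the sharp remainder $O(h^{1-d})$ is classical for smooth coefficients [H]. Bronstein and Ivrii [BI, I] obtained it when the first derivatives of the coefficients have modulus of continuity $O(1/|\log t|)$. On $\mathbb R^d$, $d\ge3$, Mikkelsen [M] obtained it for $C^{1,1/2}$ potentials. For Lipschitz potentials he obtained $O(h^{2/3-d})$ and expressed the belief that the sharp estimate holds.

### New results

**Theorem A.** For any $p,q>0$, the following are equivalent.

- (a) $\lim_{t\downarrow0}t^{p/2}\operatorname{Tr}(ae^{-tD^2})$ exists for all $a\in\mathcal A$.
- (b) $\tau(a):=\lim_{\lambda\to\infty}\lambda^{-p}\operatorname{Tr}(aE_\lambda)$ exists for all $a\in\overline{\mathcal A}$.
- (c) $\lim_{h\downarrow0}h^pN(h^q|D|^q+V)$ exists for all $V=V^*\in\overline{\mathcal A}$.
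- (d) $\lim_{j\to\infty}j\lambda_j(a)^{p/q}$ exists for all $a=a^*\in\overline{\mathcal A}$.
- (e) $\lim_{\lambda\to\infty}\lambda^{-p}N(aD^2a-\lambda^2)$ exists for all $a\in\mathcal A_{++}$.

The limits in (c), (d), (e) are then $\tau(V_-^{p/q})$, $\tau(a_+^{p/q})$ and $\tau(a^{-p})$. It suffices to assume (c) for $-V\in\mathcal A_{++}$, or (d) for $a\in\mathcal A_{++}$.

Thus (a) is necessary and sufficient for the conclusion of the main theorem of [MSZ]. Condition (W) is equivalent to (a) with a nonzero limit at $a=1$.

**Theorem B.** Let $0<\kappa\le1$ and $\kappa<q\le p$.

(i) Suppose that
$$|\operatorname{Tr}(aE_\lambda)-\lambda^p\tau(a)|\le C\|a\|\lambda^{p-\kappa}\qquad(a\in\mathcal A,\ \lambda\ge1).\tag{1}$$
Then, for self-adjoint $V,a\in\mathcal A$,
$$h^pN(h^q|D|^q+V)=\tau(V_-^{p/q})+O(h^{\kappa/2}),\qquad j\lambda_j(a)^{p/q}=\tau(a_+^{p/q})+O(j^{-\kappa/(2p)}).$$

(ii) If $p\ge3/2$, there is a spectral triple satisfying (1) for which neither $O$ can be replaced by $o$.

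Condition (1) holds with $\kappa=1$ for $D=\sqrt{-\Delta}$ on closed manifolds [H] and on noncommutative tori. On tori we can do better than the general bound.

Let $C(\mathbb T^d_\theta)$ act by left multiplication on $L_2=L_2(\mathbb T^d_\theta)$, with canonical trace $\tau_0$ and orthonormal basis $(U^n)_{n\in\mathbb Z^d}$. Put $\partial_jU^n=n_jU^n$ and $\alpha_t(x)=e^{it\cdot\partial}xe^{-it\cdot\partial}$. Suppose that
$$a=(a_{jk})\in M_d(C(\mathbb T^d_\theta)),\quad K^{-1}\le a\le K,\qquad V=V^*\in C(\mathbb T^d_\theta),\quad\|V\|\le K.$$
Define $H_h=h^2\sum\partial_ja_{jk}\partial_k+V$ by its quadratic form. With $a(\xi)=\sum a_{jk}\xi_j\xi_k$ and $\mathbb R_-=(-\infty,0)$, set
$$W(a,V)=\int_{\mathbb R^d}\tau_0\big(1_{\mathbb R_-}(a(\xi)+V)\big)\,d\xi,$$
$$\omega(h)=h+\sup_{|t|\le h}\big(\|\alpha_t(a)-a\|+\|\alpha_t(V)-V\|\big).$$

**Theorem C.** Let $0<h\le1$. If $d\ge3$, or if $d=2$ and $V$ is invertible with $\|V^{-1}\|\le K$, then
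$$|h^dN(H_h)-W(a,V)|\le C\,\omega(h).$$
For $d=2$ and general $V$, the bound is $C\omega(h)^{2/3}$. The constants depend only on $d$ and $K$.

Call $x$ *Lipschitz* if $\|\alpha_t(x)-x\|=O(|t|)$. Let $v_d$ be the volume of the unit ball of $\mathbb R^d$.

**Corollary D.**

1. If $d\ge3$ and $V=V^*\in C(\mathbb T^d_\theta)$ is Lipschitz, then
$$N(-h^2\Delta+V)=v_d\,\tau_0(V_-^{d/2})h^{-d}+O(h^{1-d}).$$
The order of the remainder is attained for some $V$ when $\theta=0$.
2. Let $d\ge2$, and let $a$ and a positive invertible $b\in C(\mathbb T^d_\theta)$ be Lipschitz. The Laplace–Beltrami type operator $b^{-1}\sum\partial_ja_{jk}\partial_k$, self-adjoint for $\langle\cdot,b\,\cdot\rangle$, has $W(a,-b)\lambda^d+O(\lambda^{d-1})$ eigenvalues below $\lambda^2$.
3. Let $d\ge3$ and let $V\in L^1_{\rm loc}(\mathbb R^d)$ be real. Suppose that $V\ge c>0$ outside a compact set $\Sigma$ and that $V$ is Lipschitz near $\Sigma$. Then
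$$N(-h^2\Delta+V)=v_d(2\pi h)^{-d}\int V_-^{d/2}\,dx+O(h^{1-d}).$$

Part 3 is the sharp Lipschitz estimate expected in [M]. I do not claim that the exponent $2/3$ in Theorem C is optimal.

**Borrowed ideas.** Lemma 1 is a variant of Pleijel's Tauberian argument [Pl]. Section 3 uses left and right multiplication on Hilbert–Schmidt operators, as in Birman and Solomyak's double operator integrals. Section 6 uses a complex deformation in the spirit of spectral averaging [CH], which plays the role of Ivrii's microhyperbolicity. Mollification and dyadic rescaling are standard in this subject [BI, I]. Hekkelman and McDonald [HM] used condition (a) to study spectral truncations.

## 2. Two tools

Inner products are linear in the second variable. Let $X$ be a tuple of commuting self-adjoint operators, and let $f(x)=c+\int e^{it\cdot x}\hat f(t)\,dt$ with $\hat f\in L^1$. For bounded $b$,
$$\|[f(X),b]\|\le\int|\hat f(t)|\,\|[e^{it\cdot X},b]\|\,dt.\tag{2}$$

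For a finite positive measure $\mu$ on $\mathbb R$ and $y>0$, put
$$G_\mu(y)=\int\frac{d\mu(s)}{s-iy},\qquad I_\mu(y)=\operatorname{Im}G_\mu(y)=\int\frac{y\,d\mu(s)}{s^2+y^2}.$$
Throughout, $\Theta(s)=(1+|s|)^{-3/2}$.

**Lemma 1.** Let $\mu,\nu$ be finite positive measures of equal mass, and let $0<\varepsilon\le1$. Suppose that
$$|G_\nu(y)-G_\mu(y)|\le M\varepsilon^2y^{-2}I_\mu(y)+b(1+y)^{-2}\qquad(y\ge\varepsilon).$$
Then
$$|\nu(\mathbb R_-)-\mu(\mathbb R_-)|\le C_M\Big(\int\Theta(s/\varepsilon)\,d\mu(s)+b\Big).$$

*Proof.* Since $\int_\varepsilon^\infty s(s^2+y^2)^{-1}dy=\arctan(s/\varepsilon)$, we have, with an absolute implied constant,
$$1_{\mathbb R_-}(s)=\frac12-\frac1\pi\int_\varepsilon^\infty\frac{s\,dy}{s^2+y^2}-\frac1\pi\frac{\varepsilon s}{s^2+\varepsilon^2}+O\Big(\frac{\varepsilon^2}{s^2+\varepsilon^2}\Big).$$
Integrate against $\nu$ and $\mu$ and subtract. With $\Delta=|G_\nu-G_\mu|$, and using $I_\nu\le I_\mu+\Delta$, we get
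$$|\nu(\mathbb R_-)-\mu(\mathbb R_-)|\le\int_\varepsilon^\infty\Delta(y)\,dy+C\varepsilon\Delta(\varepsilon)+C\varepsilon I_\mu(\varepsilon).$$
Now insert the hypothesis and use
$$\frac{\varepsilon^2}{s^2+\varepsilon^2}\le2\Theta(s/\varepsilon),\qquad\int_\varepsilon^\infty\frac{\varepsilon^2\,dy}{y(s^2+y^2)}\le4\Theta(s/\varepsilon).$$
The last bound follows from $s^2+y^2\ge\frac12y^{1/2}(|s|+\varepsilon)^{3/2}$ for $y\ge\varepsilon$. ∎

## 3. Counting eigenvalues of an almost commuting sum

Let $A\ge0$ have compact resolvent and orthonormal eigenbasis $Ae_j=x_je_j$. Let $V=V^*$ with $\|V\|\le K$. Define
$$m(B)=\sum_j\langle e_j,1_B(x_j+V)e_j\rangle.$$
If $A$ and $V$ commute, this is the eigenvalue counting measure of $A+V$.

Fix $\chi_0,\chi,\chi_1\in C_c^\infty(\mathbb R;[0,1])$ such that $\chi_0=1$ on $[0,K+1]$, $\chi=1$ on $\operatorname{supp}\chi_0$, and $\chi_1=1$ on $\operatorname{supp}\chi$. Put $X=\chi(A)$, $A_1=A\chi_1(A)$, $n=\operatorname{rank}X$, and
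$$\delta=\max\big\{\|[V,\chi_0(A)]\|,\ \|[V,X]\|,\ \|[V,A_1]\|\big\}.$$

**Proposition 2.** If $0<\varepsilon\le1/2$ and $\delta\le\varepsilon^2$, then, with an absolute constant $C$,
$$|N(A+V)-m(\mathbb R_-)|\le C\int_{[-1,1]}\Theta(s/\varepsilon)\,dm(s)+Cn\varepsilon.$$

*Proof.* Let $H=A+V$. The measures
$$\nu(B)=\operatorname{Tr}(X1_B(H)X),\qquad\mu(B)=\sum_j\chi(x_j)^2\langle e_j,1_B(x_j+V)e_j\rangle$$
both have mass $\operatorname{Tr}X^2\le n$, and $\mu=m$ on $(-\infty,1]$.

Let $\pi_j$ be the projection onto $\mathbb Ce_j$. For $y\ge\varepsilon$ put
$$Y=\sum_j\chi(x_j)\pi_j(x_j+V-iy)^{-1},\qquad Z=[V,Y].$$
Then $\operatorname{Tr}(XY)=G_\mu(y)$ and $\|Y\|_2^2=I_\mu(y)/y$. Also $AY=A_1Y$ and
$$A_1Y+YV-iyY=X.\tag{3}$$
Taking the commutator of (3) with $V$ gives
$$A_1Z+ZV-iyZ=[V,X]-[V,A_1]Y.$$
The map $Z\mapsto A_1Z+ZV$ is self-adjoint on the Hilbert–Schmidt class, and $[V,X]$ has rank at most $2n$. Hence
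$$\|Z\|_2\le\delta y^{-1}\Lambda,\qquad\Lambda:=\sqrt{2n}+\|Y\|_2.$$

Let $R=(H-iy)^{-1}$. By (3), $(H-iy)Y=X+Z$, so $RX=Y-RZ$. Since $R$ is normal and $\delta\le y^2$, we get $\|XR\|_2=\|RX\|_2\le2\Lambda$. Therefore
$$|G_\nu(y)-G_\mu(y)|=|\operatorname{Tr}(XRZ)|\le2\delta y^{-1}\Lambda^2\le4\varepsilon^2y^{-2}I_\mu(y)+8n\varepsilon.$$
For $y\ge1$ we use instead $\|XR\|_2,\|Y\|_2\le\sqrt n/y$, which gives the bound $3n\delta y^{-2}$. So Lemma 1 applies with $b=Cn\varepsilon$. Since $\Theta(s/\varepsilon)\le\varepsilon$ for $|s|\ge1$, the claim holds with $\nu(\mathbb R_-)$ in place of $N(H)$.

Finally, suppose $Hu=Eu$ with $E<0$ and $\|u\|=1$. Put $\eta=1-\chi_0(A)$. Since $A\ge K+1$ on the range of $\eta$,
$$\|\eta u\|^2\le\langle\eta u,(H-E)\eta u\rangle=\langle\eta u,[V,\eta]u\rangle\le\delta\|\eta u\|.$$
As $1-X^2\le\eta^2$, we obtain $(1-\delta^2)N(H)\le\nu(\mathbb R_-)\le N(H)$. Thus $|N(H)-\nu(\mathbb R_-)|\le2n\delta^2$. ∎

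## 4. Proofs of Theorems A and B(i)

We apply Proposition 2 to $A=h^q|D|^q$, so that $n=O(h^{-p})$.

The three functions of $A$ in the definition of $\delta$ have the form $f(hD)$, where $f$ is either a smooth cutoff or $|x|^q$ times a smooth cutoff. In each case $|\hat f(t)|\le C(1+|t|)^{-1-q}$. For $V\in\mathcal A$,
$$\|[e^{ithD},V]\|\le\min\{2\|V\|,\ h|t|\,\|[D,V]\|\}.$$
By (2), if $0<\kappa\le1$, $\kappa<q$ and $\|V\|+\|[D,V]\|\le K$, then
$$\delta\le Ch^\kappa.\tag{4}$$
By density, $\delta\to0$ as $h\to0$ for every self-adjoint $V\in\overline{\mathcal A}$.

By the variational principle, $\#\{j:\lambda_j(a)>h^q\}=N(h^q\langle D\rangle^q-a)$. Moreover $A\le h^q\langle D\rangle^q\le(1+\eta)A+\eta$ with $\eta=Ch^{\min(q,2)}$. Hence
$$N(A-a+C_ah^{\min(q,2)})\le\#\{j:\lambda_j(a)>h^q\}\le N(A-a).\tag{5}$$
The limit in (d) exists exactly when $h^p$ times the middle term converges, and the two limits then agree.

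### Proof of Theorem A

Karamata's theorem and its Abelian converse, applied to positive elements, show that (a) is equivalent to the existence of the limit in (b) on $\mathcal A$. That limit extends to $\overline{\mathcal A}$ because the functionals $\lambda^{-p}\operatorname{Tr}(\,\cdot\,E_\lambda)$, $\lambda\ge1$, are uniformly bounded. So (a) and (b) are equivalent.

For $b=b^*\in\overline{\mathcal A}$, define a positive measure on the pairs $(x,v)\in[0,\infty)\times\operatorname{Sp}b$ by
$$\sigma_h(I\times J)=h^p\operatorname{Tr}\big(1_I(A)1_J(b)\big).$$
Summability gives
$$\sigma_h\{x\le r\}\le C(h+r^{1/q})^p.\tag{6}$$
Every sequence $h\to0$ therefore has a subsequence along which $\sigma_h$ converges vaguely to some $\sigma$. By (6), $\sigma\{x=0\}=0$.

We claim that along such a subsequence, for every real continuous $g$,
$$\sigma\{x<g(v)\}\le\liminf h^pN(A-g(b))\le\limsup h^pN(A-g(b))\le\sigma\{x\le g(v)\}.\tag{7}$$
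For $V=-g(b)$, the measure $h^pm$ is the image of $\sigma_h$ under $(x,v)\mapsto x-g(v)$. If $\sigma\{x=g(v)\}=0$, then (7) follows from Proposition 2 by letting first $h\to0$ and then $\varepsilon\to0$. In general, this case applies to $g\pm\eta$ for all but countably many $\eta>0$, and monotonicity gives (7). By (5), the inequalities (7) also hold for $\#\{j:\lambda_j(g(b))>h^q\}$.

Assume (b), and define $\mu_b$ by $\int f\,d\mu_b=\tau(f(b))$. Applying (b) to the elements $f(b)$ shows that $\sigma_h\to d(x^{p/q})\otimes\mu_b$. With $g(v)=v$, both ends of (7) equal $\tau(b_+^{p/q})$. This proves (c) and (d), with the stated limits, for every $q$. It also proves (e), because
$$N(aD^2a-h^{-2})=N(h^2D^2-a^{-2}).$$

Conversely, assume the restricted form of (c) or (d), or assume (e) and take $q=2$. Fix $b=b^*\in\mathcal A$, and let $\sigma,\sigma'$ be two subsequential limits. By (7),
$$\sigma\{x<g(v)\}\le\sigma'\{x\le g(v)\}$$
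for all $g$ in a uniformly dense set of strictly positive continuous functions on $\operatorname{Sp}b$. This set consists of the strictly positive polynomials or, in case (e), their inverse squares.

Let $J\subset\operatorname{Sp}b$ be relatively open, and let $G=\eta+r1_J$ with $\eta,r>0$. Choose $g_i<G$ in the dense set with $g_i\to G$ pointwise. Fatou's lemma gives $\sigma\{x<G(v)\}\le\sigma'\{x<G(v)\}$, and equality follows by symmetry. Letting $\eta\downarrow0$ gives $\sigma([0,r]\times J)=\sigma'([0,r]\times J)$. Hence $\sigma=\sigma'$.

So $\sigma_h$ converges vaguely as $h\to0$. By (6),
$$h^p\operatorname{Tr}(be^{-h^2D^2})=\int v\,e^{-x^{2/q}}\,d\sigma_h$$
also converges. This is (a). ∎

### Proof of Theorem B(i)

Apply (1) to polynomials in $V$. It follows that the measure
$$J\mapsto\operatorname{Tr}(1_J(V)E_\lambda)-\lambda^p\mu_V(J)$$
has total variation at most $C(1+\lambda)^{p-\kappa}$ for all $\lambda\ge0$. Take $b=V$ above and put $\sigma=d(x^{p/q})\otimes\mu_V$. Then $\sigma_h$ and $\sigma$ differ by $O(h^\kappa)$ on each rectangle $[0,r]\times J$, uniformly in $J$ and in bounded $r$.

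Let $\varepsilon=C_0h^{\kappa/2}$, with $C_0$ so large that (4) gives $\delta\le\varepsilon^2$. Cover $\operatorname{Sp}V$ by $O(1/\varepsilon)$ disjoint half-open intervals of length $\varepsilon$. For $|s|\le2$, the set $\{x+v<s\}$ lies between two disjoint unions of $O(1/\varepsilon)$ rectangles of the above form. These unions in turn lie between the sets $\{x+v<s\pm\varepsilon\}$.

Since $q\le p$, the function $s\mapsto\sigma\{x+v<s\}=\tau((V-s)_-^{p/q})$ is locally Lipschitz. Therefore
$$h^pm((-\infty,s))=\tau((V-s)_-^{p/q})+O(\varepsilon+h^\kappa/\varepsilon),$$
and the error is $O(\varepsilon)$. In particular, intervals of length $\varepsilon$ in $[-1,1]$ have $m$-measure $O(\varepsilon h^{-p})$. Since $\sum_{i\in\mathbb Z}\Theta(i)<\infty$, the right side in Proposition 2 is $O(\varepsilon h^{-p})$.

This proves the first estimate, uniformly for $\|V\|+\|[D,V]\|\le K$. By (5), with $u=h^p$,
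$$u\,\#\{j:\lambda_j(a)^{p/q}>u\}=\tau(a_+^{p/q})+O(u^{\kappa/(2p)}).$$
If $\lambda_j(a)=0$ for some $j$, this forces $\tau(a_+^{p/q})=0$ and the second estimate is trivial. Otherwise, let $u$ tend to $\lambda_j(a)^{p/q}=O(1/j)$ from both sides. ∎

## 5. Proof of Theorem B(ii)

Take $\mathcal H=L^2[0,1]$ and $\mathcal A=\operatorname{Lip}[0,1]$. Let $\mathcal F_k$ be the space of functions constant on dyadic intervals of length $2^{-k}$. The Walsh–Paley functions $(w_j)_{j\ge0}$ take the values $\pm1$, form an orthonormal basis, and satisfy
$$\operatorname{span}\{w_j:2^kr\le j<2^k(r+1)\}=w_{2^kr}\mathcal F_k.$$

Say that $j$ has *level* $n$ if $2^n\le j<2^{n+1}$. At this level put
$$M=2^{\lfloor\kappa n/(2p)\rfloor},\qquad L=2^n/M.$$
Note that $M$ divides $L$. Write $j=Mr+i$ with $0\le i<M$, and set
$$J_i=[i/M,(i+1)/M),\qquad e_j=M^{1/2}1_{J_i}w_{Mr},\qquad\beta_j=(L-|j-2^n-iL|)_+.$$
Also put $e_0=1$ and $\beta_0=0$. The $e_j$ form an orthonormal basis. Define
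$$De_j=(j+\beta_j)^{1/p}e_j.$$

**Bounded commutators.** Let $f\in\mathcal F_k$. Decompose $\mathcal H$ into $\mathcal F_k=\operatorname{span}\{e_j:j<2^k\}$ and the spaces
$$\operatorname{span}\{e_j:2^kr\le j<2^k(r+1),\ j\equiv i\bmod M\},\qquad r\ge1.$$
Each of the latter involves only one level. All summands are invariant under $f$. Indeed, if $2^k\le M$, each $e_j$ involved is an eigenvector of $f$, and if $2^k>M$, the space equals $1_{J_i}w_{2^kr}\mathcal F_k$.

On each summand $j+\beta_j$ varies by at most $2^{k+1}$, so $D$ is within $2^{(k+1)/p}$ of a scalar. Thus $\|[D,f]\|\le C2^{k/p}\|f\|_\infty$. A Lipschitz function is a sum $\sum f_k$ with $f_k\in\mathcal F_k$ and $\|f_k\|_\infty=O(2^{-k})$. Since $p>1$, it preserves $\operatorname{dom}D$ and has bounded commutator with $D$.

**Condition (1).** Let $t=\lambda^p\ge1$. Over each complete group $Mr\le j<M(r+1)$, the functions $e_j^2$ sum to the constant $M$. Hence, uniformly in $x$,
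$$\sum_{j\le t}e_j(x)^2=t+O(t^{\kappa/(2p)}).$$
The error is $O(t^{1-\kappa/p})$ because $p\ge3/2$.

It remains to count the $j$ with $j\le t<j+\beta_j$. At level $n$, such $j$ satisfy $t-L<j\le t$ and $|t-2^n-iL|<2L$. This allows at most four values of $i$, and at most $L/M$ values of $j$ for each. Since $L/M\le4\cdot2^{n(1-\kappa/p)}$, summing over $2^n\le t$ gives $O(t^{1-\kappa/p})$ indices. So (1) holds with $\tau(f)=\int_0^1f$.

**The remainder.** Take $V(x)=-(1+x)^{q/p}$ and $h=2^{-n/p}$, so that $h^{-p}\tau(V_-^{p/q})=\frac32\,2^n$. With $M,L$ of level $n$, let $V'\le V$ equal $-(1+(i+1)/M)^{q/p}$ on $J_i$.

The operator $h^qD^q+V'$ preserves $\mathcal F_n$, which has dimension $2^n$, and each $e_j$ with $j\ge2^n$ is an eigenvector. The eigenvalue is nonnegative if $j\ge2^{n+1}$. At level $n$ it is negative exactly when $j+\beta_j<2^n+(i+1)L$, that is, when $j<2^n+iL$. Consequently
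$$N(h^qD^q+V)\le2^n+\sum_{i=0}^{M-1}\frac{iL}M=\frac32\,2^n-\frac L2.$$
Since $L\ge h^{-p+\kappa/2}$, the first remainder is not $o(h^{\kappa/2})$. By the upper bound in (5) with $a=-V$, the second is not $o(j^{-\kappa/(2p)})$. ∎

## 6. Noncommutative tori: an estimate on one momentum shell

Let $P=h\partial$, for any $h>0$. We regard $P$, and vectors $\xi\in\mathbb R^d$, as column operators from $L_2$ to $L_2^d$. Functions of $P$ act diagonally on $L_2^d$. Put $\mathbf 1=U^0$, so that $P\mathbf 1=0$ and $\tau_0(x)=\langle\mathbf 1,x\mathbf 1\rangle$.

For bounded operators define
$$\ell(x)=\sup_{t\ne0}|t|^{-1}\|[e^{it\cdot P},x]\|.$$
This seminorm obeys the Leibniz inequality and vanishes on bounded functions of $P$. The identity $[e^{it\cdot P},x^{-1}]=-x^{-1}[e^{it\cdot P},x]x^{-1}$ and $P\mathbf 1=0$ give
$$\ell(x^{-1})\le\|x^{-1}\|^2\ell(x),\qquad\|Px\mathbf 1\|\le C\ell(x),\qquad\|Px^{-1}\mathbf 1\|\le C\ell(x)\|x^{-1}\|\,\|x^{-1}\mathbf 1\|.\tag{8}$$

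For $\xi\in\mathbb R^d$ let $Q=\xi+P$, and let $H(\xi)$ be the operator of the form
$$\mathfrak h(v,u)=\langle Qv,aQu\rangle+\langle v,Vu\rangle,\qquad u,v\in\operatorname{dom}P.$$
It is norm-resolvent continuous in $\xi$. Put
$$T(\xi)=a(\xi)+V,\qquad F(\xi)=\langle\mathbf 1,1_{\mathbb R_-}(H(\xi))\mathbf 1\rangle,\qquad F_0(\xi)=\tau_0\big(1_{\mathbb R_-}(T(\xi))\big).$$

In the next proposition $\|V\|$ is unrestricted. This will allow us to rescale.

**Proposition 3.** Let $K^{-1}\le a\le K$ and $\beta=(1+\|V\|)^{1/2}$. Suppose that $0<\varepsilon\le1$ and $\beta\ell(a)+\ell(V)\le\varepsilon$. For $0\le\psi\in C_c^\infty((1/2,2))$,
$$\Big|\int\psi(|\xi|)(F-F_0)\,d\xi\Big|\le C\varepsilon^2+C\int\psi(|\xi|)\,\tau_0\big(\Theta(T(\xi)/\varepsilon)\big)\,d\xi,$$
where $C$ depends only on $d,K,\psi$.

*Proof.* Set $\gamma=1/(4K^2)$ and
$$\tilde P=P\,1_{[0,\gamma]}(|P|),\qquad\tilde Q=\xi+\tilde P,\qquad\tilde H(\xi)=\tilde Q^*a\tilde Q+V.$$
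Let $\nu,\tilde\nu,\mu$ be the spectral measures at $\mathbf 1$ of $H(\xi),\tilde H(\xi),T(\xi)$ respectively, integrated against $\psi(|\xi|)\,d\xi$. They have the same mass.

**Step 1: comparison of $\tilde\nu$ and $\mu$.** Fix $y>0$. Write $\xi=\zeta\vartheta$ with $\vartheta\in S^{d-1}$. Then $T=\zeta^2a(\vartheta)+V$ and $\tilde H=T+S$, where
$$S=\zeta B+\tilde P^*a\tilde P,\qquad B=\vartheta^*a\tilde P+\tilde P^*a\vartheta,\qquad\|B\|\le\frac1{2K}.$$
Extend these polynomials in $\zeta$ to $\zeta=r-i\eta$ with $1/2\le r\le2$ and $0\le\eta\le1$. Since $2r\,a(\vartheta)\ge1/K$, both $T-iy$ and $\tilde H-iy$ have imaginary part at most $-y-\eta/(2K)$. Their inverses $R_0$ and $\tilde R$ are therefore holomorphic near this rectangle. On it they have norm at most $C\varrho$, where $\varrho=(y+\eta)^{-1}$.

By (8),
$$\|PR_0\mathbf 1\|\le C\varepsilon\varrho^2,\qquad\|Pa_{jk}R_0\mathbf 1\|\le C\varepsilon(\varrho+\varrho^2),$$
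and the same bounds hold for $R_0^*$. Hence
$$\|SR_0\mathbf 1\|+\|S^*R_0^*\mathbf 1\|\le C\varepsilon(\varrho+\varrho^2).$$
In the resolvent expansion
$$\tilde R-R_0=-\zeta R_0BR_0-R_0\tilde P^*a\tilde PR_0+R_0S\tilde RSR_0,$$
the first term is odd in $\vartheta$, so it integrates to zero over the sphere. Thus $g(\zeta)=\int_{S^{d-1}}\langle\mathbf 1,(\tilde R-R_0)\mathbf 1\rangle\,d\vartheta$ satisfies
$$|g(r-i\eta)|\le C\varepsilon^2(\varrho^3+\varrho^5)\le C\varepsilon^2\eta^{-5}(1+y)^{-3}.$$

Let $\Phi(\eta)=\int r^{d-1}\psi(r)g(r-i\eta)\,dr$. By holomorphy and integration by parts, derivatives in $\eta$ can be moved onto $r^{d-1}\psi(r)$. So $|\Phi^{(k)}(\eta)|\le C_k\varepsilon^2\eta^{-5}(1+y)^{-3}$ for every $k$. Taylor's formula
$$\Phi(0)=\sum_{k=0}^5\frac{(-1)^k}{k!}\Phi^{(k)}(1)+\frac1{5!}\int_0^1\eta^5\Phi^{(6)}(\eta)\,d\eta$$
now gives
$$|G_{\tilde\nu}(y)-G_\mu(y)|=|\Phi(0)|\le C\varepsilon^2(1+y)^{-3}\qquad(y>0).\tag{9}$$

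**Step 2: comparison of $\nu$ and $\tilde\nu$.** Fix a real $\xi$ with $|\xi|\le2$. Let $\phi=\phi(P)$ be a smooth real cutoff, supported in $|P|<\gamma$ and equal to $1$ for $|P|\le\gamma/2$. Since $Q\phi=\phi\tilde Q$, for $v\in\operatorname{dom}P$ and $w\in L_2$ we have
$$\mathfrak h(v,\phi w)-\langle v,\phi\tilde Hw\rangle=\mathfrak e(v,w):=\langle Qv,[a,\phi]\tilde Qw\rangle+\langle v,[V,\phi]w\rangle.$$
Put $\|v\|_+=\|v\|+\beta^{-1}\|Qv\|$. By (2),
$$|\mathfrak e(v,w)|\le C\varepsilon\|v\|_+\|w\|.\tag{10}$$

Define
$$w_\pm=(\tilde H\mp iy)^{-1}\mathbf 1,\qquad u_\pm=\phi w_\pm-(H\mp iy)^{-1}\mathbf 1.$$
The vectors $w_\pm$ have the same norm, which we call $\Lambda$. Since $\phi\mathbf 1=\mathbf 1$,
$$\mathfrak h(v,u_\pm)\mp iy\langle v,u_\pm\rangle=\mathfrak e(v,w_\pm).\tag{11}$$
Take the lower sign and $v=u_-$. The imaginary and real parts give
$$y\|u_-\|^2\le|\mathfrak e(u_-,w_-)|,\qquad K^{-1}\|Qu_-\|^2\le|\mathfrak e(u_-,w_-)|+\beta^2\|u_-\|^2.$$
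Together with (10), this yields
$$\|u_-\|_+\le C\varepsilon(1+y^{-1})\Lambda.\tag{12}$$

Now take the upper sign in (11) and $v=(H+iy)^{-1}\mathbf 1=\phi w_--u_-$. We obtain
$$\big\langle\mathbf 1,\big[(\tilde H-iy)^{-1}-(H-iy)^{-1}\big]\mathbf 1\big\rangle=\langle\mathbf 1,u_+\rangle=\mathfrak e(\phi w_-,w_+)-\mathfrak e(u_-,w_+).\tag{13}$$
By (10) and (12), the last term has modulus at most $C\varepsilon^2(1+y^{-1})\Lambda^2$.

For the other term, let $\Pi=1_{[0,\gamma/2]}(|P|)$. Since $\phi\Pi=\Pi$, we have $\mathfrak e(\Pi v,\Pi w)=0$ for all $v,w$. Since $\ell(\tilde H)\le C\varepsilon$, the last inequality in (8) gives
$$\|(1-\Pi)w_\pm\|\le C\|Pw_\pm\|\le C\varepsilon y^{-1}\Lambda.$$
The norms $\|\cdot\|_+$ and $\|\cdot\|$ are comparable on the range of $\phi$. Hence
$$|\mathfrak e(\phi w_-,w_+)|=\big|\mathfrak e(\phi(1-\Pi)w_-,w_+)+\mathfrak e(\Pi w_-,(1-\Pi)w_+)\big|\le C\varepsilon^2y^{-1}\Lambda^2.$$
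Integrate (13) against $\psi(|\xi|)\,d\xi$, and note that $\int\psi(|\xi|)\Lambda^2d\xi=I_{\tilde\nu}(y)/y$. This gives
$$|G_\nu(y)-G_{\tilde\nu}(y)|\le C\varepsilon^2(1+y^{-1})y^{-1}I_{\tilde\nu}(y).\tag{14}$$

**Step 3: conclusion.** For $\varepsilon\le y\le1$, use $I_{\tilde\nu}\le I_\mu+C\varepsilon^2$, which follows from (9). For $y\ge1$, use $I_{\tilde\nu}\le C/y$. Then (9) and (14) give
$$|G_\nu(y)-G_\mu(y)|\le C\varepsilon^2y^{-2}I_\mu(y)+C\varepsilon^2(1+y)^{-2}\qquad(y\ge\varepsilon).$$
Lemma 1 completes the proof. ∎

## 7. Proof of Theorem C

From now on $\|V\|\le K$ again.

### 7.1. A phase space bound

Fix $\vartheta\in S^{d-1}$. For $0<t<1$, let $s_t(r)$ be the $t$-quantile of the spectral distribution of $T(r\vartheta)$ with respect to $\tau_0$. Then $\tau_0(f(T(r\vartheta)))=\int_0^1f(s_t(r))\,dt$.

Quantiles with respect to a trace are monotone in the operator [FaK, Lemma 2.5], and they commute with adding constants. So $s_t$ is continuous, and
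$$s_t(r')-s_t(r)\ge(r'^2-r^2)/K\qquad(r'\ge r\ge0).$$
Let $r_0$ be the zero of $s_t$, or $r_0=0$ if there is none. Then $|s_t(r)|\ge|r^2-r_0^2|/K$. Consequently, if $f(r,s)\ge0$ is Borel and nonincreasing in $s\ge0$,
$$\int\tau_0\big(f(|\xi|,|T(\xi)|)\big)\,d\xi\le C\sup_{r_0\ge0}\int_0^\infty f\big(r,|r^2-r_0^2|/K\big)\,r^{d-1}dr.\tag{15}$$
Only bounded $\xi$ contribute to $W$, and $r^{d-1}\le Cr$ there. So (15) implies
$$0\le W(a,V-s)-W(a,V+s)\le Cs\qquad(0\le s\le1).\tag{16}$$

### 7.2. Reduction to an integral over momenta

Put $\varepsilon=C_0\omega(h)$, with $C_0\ge1$ a large constant. Both $h^dN(H_h)$ and $W(a,V)$ are bounded in terms of $d,K$, so we may assume that $\varepsilon$ is small.

Let $\varphi$ be a smooth probability density supported in the unit ball. Put $a'=\int\varphi(t)\alpha_{ht}(a)\,dt$, and define $V'$ likewise. Since
$$[iP_j,a']=-\int\frac{\partial\varphi}{\partial t_j}(t)\,(\alpha_{ht}(a)-a)\,dt,$$
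and similarly for $V'$, we have
$$\|a-a'\|+\|V-V'\|\le\varepsilon,\qquad\ell(a')+\ell(V')\le\varepsilon.$$

Let $H'(\xi)$ be the operator of Section 6 with coefficients $a',V'$, and let $x\in[0,1]^d$. Because $h\le\varepsilon$, each of the forms
$$\|a^{1/2}Pu\|^2,\qquad\|a'^{1/2}(P+hx)u\|^2$$
is at most $1+C\varepsilon$ times the other, plus $C\varepsilon\|u\|^2$. The variational principle gives
$$N(H'(hx)+C\varepsilon)\le N(H_h)\le N(H'(hx)-C\varepsilon).$$
In the same way, $W(a,V)$ lies between the numbers $W(a',V'\pm C\varepsilon)$, which differ by $O(\varepsilon)$ by (16).

We may therefore replace $(a,V)$ by $(a',V'\pm C\varepsilon)$, replace $K$ by $2K$, and average over $x$. Invertibility of $V$, when assumed, survives this replacement. We drop the primes, so that now $\ell(a)+\ell(V)\le\varepsilon$.

Right multiplication by $U^n$ is unitary, commutes with $a$ and $V$, sends $\mathbf 1$ to $U^n$, and conjugates $P$ to $P+hn$. Thus
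$$\langle U^n,1_{\mathbb R_-}(H(hx))U^n\rangle=F(hx+hn).\tag{17}$$
It follows that $h^d\int_{[0,1]^d}N(H(hx))\,dx=\int F\,d\xi$. Since $W(a,V)=\int F_0\,d\xi$, it remains to estimate $\int(F-F_0)\,d\xi$.

### 7.3. Large momenta

Fix a power of two $\rho_1\ge4K$. Then $F_0(\xi)=0$ for $|\xi|\ge\rho_1$.

Let $Q=P+hx$. Let $\eta=\eta(Q)$ be smooth and real, vanishing for $|Q|\le\rho_1/2$ and equal to $1$ for $|Q|\ge\rho_1$. Suppose $u$ is a unit eigenvector of $H(hx)$ with negative eigenvalue. Then $\|Qu\|\le K$ and $\mathfrak h(\eta^2u,u)\le0$. Also $\|Q\eta u\|\ge2K\|\eta u\|$. Using (2),
$$\frac1{2K}\|Q\eta u\|^2\le\mathfrak h(\eta u,\eta u)-\mathfrak h(\eta^2u,u)=\langle Q\eta u,[a,\eta]Qu\rangle+\langle\eta u,[V,\eta]u\rangle\le C\varepsilon\|Q\eta u\|.$$
So $\|\eta u\|\le C\varepsilon$. There are $O(h^{-d})$ negative eigenvalues, and (17) gives
$$\int_{|\xi|\ge\rho_1}F\,d\xi\le h^d\int_{[0,1]^d}\operatorname{Tr}\big(\eta^2\,1_{\mathbb R_-}(H(hx))\big)\,dx\le C\varepsilon^2.\tag{18}$$

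### 7.4. Intermediate momenta

Choose $\psi$ as in Proposition 3 with $\sum_{\rho\in2^{\mathbb Z}}\psi(r/\rho)=1$ for $r>0$. The operator $\rho^{-2}H(\rho\xi)$ is the operator of Section 6 for the data $(P/\rho,\,a,\,V/\rho^2)$. For $\rho\le\rho_1$, these data satisfy the hypothesis of Proposition 3 with $C_1\varepsilon\rho^{-3}$ in place of $\varepsilon$, provided this number is at most $1$. Hence
$$\Big|\int\psi(|\xi|/\rho)(F-F_0)\,d\xi\Big|\le C\varepsilon^2\rho^{d-6}+C\int\psi(|\xi|/\rho)\,\tau_0\big(\Theta(|\xi|T(\xi)/\varepsilon)\big)\,d\xi.$$

Let $\rho_0\le\rho_1$ be a power of two with $\rho_0^3\ge C_1\varepsilon$, and put $d_*=\min(d,3)$. Sum over $\rho_0\le\rho\le\rho_1$. The first terms on the right contribute at most $C\varepsilon^2\rho_0^{d_*-6}\le C\varepsilon\rho_0^{d_*-3}$. By (15), the second terms contribute at most
$$C\rho_0^{d_*-3}\sup_{r_0\ge0}\int_0^\infty\Theta\big(r|r^2-r_0^2|/\varepsilon\big)\,r^2dr.$$
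Considering $r\ge r_0/2$ and $r<r_0/2$ separately shows that
$$r|r^2-r_0^2|\ge\tfrac13\min\{r^3,|r^3-r_0^3|\}.$$
After the substitution $u=r^3$, the last integral is therefore $O(\varepsilon)$. Combining this with (18),
$$\Big|\int_{\mathbb R^d}(F-F_0)\,d\xi\Big|\le C\varepsilon\rho_0^{d_*-3}+\int_{|\xi|\le\rho_0}|F-F_0|\,d\xi.\tag{19}$$

Choose $\rho_0$ comparable to $\varepsilon^{1/3}$ and use $|F-F_0|\le1$. The right side of (19) is then $O(\varepsilon^{d_*/3})$. This proves the theorem for $d\ge3$, and the general bound for $d=2$.

### 7.5. Small momenta when $V$ is invertible

Suppose $\|V^{-1}\|\le K$. Choose $\rho_0$, depending only on $K$, so that the spectrum of $|T(\xi)|$ lies in $[1/(2K),2K]$ for $|\xi|\le\rho_0$. By (19), it suffices to show that $F-F_0=O(\varepsilon)$ for these $\xi$.

Let $\Gamma_\pm$ be fixed contours in $\{\pm\operatorname{Re}z>0\}$ surrounding $\pm[1/(2K),2K]$. For $z\in\Gamma_\pm$ put $u_z=(T-z)^{-1}\mathbf 1$. By (8), $Pu_z$ and $Pa_{jk}u_z$ have norm $O(\varepsilon)$. Hence
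$$\mathfrak h(v,u_z)-z\langle v,u_z\rangle=\langle v,\mathbf 1\rangle+O(\varepsilon)\big(\|v\|+\|Qv\|\big).$$

Let $\Pi_H^-=1_{\mathbb R_-}(H)$ and $\Pi_H^+=1-\Pi_H^-$, and define $\Pi_T^\pm$ likewise. For $z\in\Gamma_\pm$ take $v=(H-\bar z)^{-1}\Pi_H^\mp\mathbf 1$, defined by functional calculus. Then $\|v\|$ and $\|Hv\|$ are bounded, and so is $\|Qv\|$. We get
$$\langle\Pi_H^\mp\mathbf 1,u_z\rangle=\langle\mathbf 1,(H-z)^{-1}\Pi_H^\mp\mathbf 1\rangle+O(\varepsilon).$$
The first term on the right is holomorphic inside $\Gamma_\pm$. Integrating over $\Gamma_\pm$ gives $\langle\Pi_H^\mp\mathbf 1,\Pi_T^\pm\mathbf 1\rangle=O(\varepsilon)$. Therefore
$$F-F_0=\langle\Pi_H^-\mathbf 1,\Pi_T^+\mathbf 1\rangle-\langle\Pi_H^+\mathbf 1,\Pi_T^-\mathbf 1\rangle=O(\varepsilon).$$
This completes the proof of Theorem C. ∎

## 8. Proof of Corollary D

For Lipschitz coefficients, $\omega(h)=O(h)$. The estimate in part 1 is Theorem C with $a$ the identity matrix. Part 2 is Theorem C with $V=-b$ and $h=1/\lambda$, by the variational principle.

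For part 3, after a dilation we may assume $\Sigma\subset(-\pi,\pi)^d$. Choose a small open neighbourhood $\Omega$ of $\Sigma$, and a Lipschitz function $V'$ on $\mathbb T^d$ with $V'=V$ on $\Omega$ and $V'\ge c$ off $\Sigma$. Let $H$ and $H'$ be the Schrödinger operators on $\mathbb R^d$ and $\mathbb T^d$, and let $H_\Omega$ be their common Dirichlet restriction to $\Omega$.

Take smooth functions with $\chi_1^2+\chi_2^2=1$, $\chi_1\in C_c^\infty(\Omega)$, and $\chi_2=0$ near $\Sigma$. The IMS localization formula has error $O(h^2)$, and the piece localized by $\chi_2$ is at least $c$. So for $|s|\le c/2$ and small $h$,
$$N(H_\Omega+s)\le N(H+s)\le N(H_\Omega+s-Ch^2),$$
and the same holds for $H'$. Hence
$$N(H'+Ch^2)\le N(H)\le N(H'-Ch^2),$$
and likewise with $H$ and $H'$ exchanged. Part 3 now follows from Theorem C with $\theta=0$ and (16).

For the sharpness in part 1, take $V=|x|^2-1$ in this construction. The operator $H$ has eigenvalues $h(2k+d)-1$ with multiplicity $\binom{k+d-1}{d-1}$. By the last comparison, $N(H')$ increases by at least a constant times $k^{d-1}$ as $1/h$ crosses an interval of length $O(1/k)$ around $2k+d$. The main term changes there by only $O(k^{d-2})$. So the remainder is not $o(h^{1-d})$. ∎
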